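\documentclass[notitlepage,nofootinbib,aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Analytic solution for the heating of a viscous fluid shell by gravitational waves on a Schwarzschild background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heating of viscous matter by gravitational waves (GWs) is known analytically on a Minkowski background. On a Schwarzschild background of mass $M$ it has been computed numerically for the even parity quadrupole, and was reported to be about 9 times larger at radius $r\sim 6M$ and wavelength $\lambda\sim 25M$. Here the Schwarzschild problem is solved in gauge invariant form, for every $\ell\ge2$ and both parities, with the pressure perturbation fixed by an equation of state. For a thin shell whose faces are kept at constant pressure, the heating rate is an algebraic expression in the Zerilli or Regge--Wheeler function and its derivative. It is independent of the equation of state and of the density profile, and reduces to the known result as $M\to0$. A constant density shell of any thickness is solved by quadratures, and a sharp lower bound on the heating is found for every barotropic fluid. At $r=6M$ and $\lambda\approx25M$ the thin shell is heated less than on Minkowski: per unit proper thickness, the ratio is $0.25$ in even parity and $0.51$ in odd parity. Further, the Minkowski formula fails even for $r\gg M$ unless the wave frequency is well above the orbital frequency at the shell.
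\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

Hawking~\cite{Hawking} found that a fluid with shear viscosity $\eta$ absorbs a fraction $16\pi\eta$ of the power of a short gravitational wave (GW) per unit length. Bishop, van der Walt and Naidoo~\cite{BWN} showed, on a Minkowski background, that the rate is much higher in a shell whose radius $r$ is small compared with the wavelength $\lambda$. The resulting rise in temperature was studied in~\cite{KBK}, and the Minkowski calculation was recently extended to all multipoles $\ell\ge2$~\cite{BVB}. Bishop~\cite{Bishop} treated the even parity $\ell=2$ mode on a Schwarzschild background numerically, and reported an enhancement over Minkowski by a factor of about 9 at $r=6M$, $\lambda\approx25M$. The numerical work has since been extended to static backgrounds containing matter, again with enhancements of up to order 10; see~\cite{BKN} and the review~\cite{Review}.

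The curved space results are restricted to one multipole and one parity, and they come with no formula. There is also a physical issue. A static shell on Schwarzschild has to be held up by a pressure gradient, so its response depends on how the pressure is perturbed. In~\cite{Bishop} the pressure is left unperturbed at fixed Bondi radius, a condition that refers to the coordinates and not to the fluid. This paper uses an equation of state instead, and solves the resulting problem analytically. The main results are a closed formula for a thin shell, Eqs.~\eqref{e-thin} and \eqref{e-Fthin}; the exact flow in a constant density shell of any thickness, Eq.~\eqref{e-thick}; and a sharp lower bound on the heating, Eq.~\eqref{e-bound}.

We use Lagrangian perturbation theory~\cite{FS}, and obtain the heating by inserting the inviscid flow into the dissipation function, as is done for stellar oscillations~\cite{CLS}. The coupling of odd parity waves to viscous matter is well understood~\cite{RY,BCKR}, and the odd parity formula below is a simple consequence that is included for completeness. Scattering by a perfect fluid shell supported by tangential pressure, which is a different model, is studied in~\cite{TZ}.

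Sec.~\ref{s-pert} recalls the vacuum perturbations. Sec.~\ref{s-matter} derives the fluid equations and the heating rate, and Sec.~\ref{s-solve} solves them. Sec.~\ref{s-results} first checks the formulas against known results, and then determines the effect of $M\ne0$. Conclusions are drawn in Sec.~\ref{s-conclusion}. Appendix~\ref{a-Ee} lists the Einstein equations, and Appendix~\ref{a-wave} evaluates the wave at $r=6M$ with a proved error bound.

Units are such that $G=c=1$.

\section{Linearized perturbations in the Regge--Wheeler gauge}
\label{s-pert}

The background metric is
\begin{equation}
ds^2=-S\,dt^2+S^{-1}dr^2+r^2q_{AB}dx^Adx^B\,,
\end{equation}
where $q_{AB}$ is the unit sphere metric, with covariant derivative $D_A$. Perturbations are the real parts of quantities proportional to $e^{i\nu t}$, with $\nu=2\pi/\lambda>0$. Their angular dependence is built from a real spherical harmonic $Y$ of degree $\ell\ge2$ and unit norm. We write
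\begin{equation}
m=\frac Mr\,,\quad S=N^2=1-2m\,,\quad x=\nu r\,,\quad L=\ell(\ell+1)\,,\quad \mu=L-2\,,\quad \Lambda=\mu+6m\,.
\end{equation}
A prime denotes $d/dr$, and a subscript $*$ on a field denotes $d/dr_*=S\,d/dr$.

The material in this section is standard~\cite{RW,Zerilli,MP}. An even parity perturbation has the form
\begin{equation}
h_{tt}=SHY\,,\quad h_{tr}=i\nu h_1Y\,,\quad h_{rr}=S^{-1}HY\,,\quad h_{AB}=r^2Kq_{AB}Y\,.
\end{equation}
We define the Zerilli function $\Psi$ and three auxiliary quantities by
\begin{equation}
\Psi=\frac{2}{\Lambda}(rK-Sh_1)\,,\quad \psi=\frac\Psi r\,,\quad k=\frac K\Lambda\,,\quad P=K-\frac L2\psi\,.
\label{e-Psi}
\end{equation}
The vacuum equations (Appendix~\ref{a-Ee}) then give
\begin{align}
H-rK'&=-\frac{\Lambda P}{2S}\,,& \Psi_*&=P+\frac{6mS}{\Lambda}\psi\,,
\label{e-vac1}\\
SH&=\mu Sk-mP-x^2\psi\,,& rk_*&=\frac L4(2k-\psi)+\left(\frac{Lm}{2}-x^2\right)\frac\psi\Lambda\,.
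\label{e-vac2}
\end{align}
In particular,
\begin{equation}
rk=\frac1\Lambda\left[r\Psi_*+\left(\frac L2-\frac{6mS}{\Lambda}\right)\Psi\right].
\label{e-k}
\end{equation}

An odd parity perturbation has $h_{tA}=h_0Y^o_A$ and $h_{rA}=h_rY^o_A$, where $Y^o_A$ is $D_AY$ rotated through a right angle. In terms of the Regge--Wheeler function $X$,
\begin{equation}
h_0=\frac12(rX)_*\,,\quad h_r=\frac{i\nu rX}{2S}\,,\quad h_0'-\frac{2h_0}{r}-i\nu h_r=\frac{\mu X}{2r}\,.
\label{e-odd}
\end{equation}
The two functions satisfy $\Psi_{**}=(V_e-\nu^2)\Psi$ and $X_{**}=(V_o-\nu^2)X$, with
\begin{equation}
V_e=\frac S{r^2}\left[\frac{\mu L-12m+36m^2}{\Lambda}+\frac{72m^2S}{\Lambda^2}\right],\quad V_o=\frac S{r^2}(L-6m)\,.
\label{e-V}
\end{equation}
We take the outgoing solutions, normalized so that $\Psi,X\sim e^{-i\nu r_*}$ at infinity. In either parity the time-averaged GW power is then~\cite{MP}
\begin{equation}
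\langle\dot E_{GW}\rangle=\frac{\mu L\nu^2}{128\pi}\,.
\label{e-power}
\end{equation}

\section{Matter shell}
\label{s-matter}

The shell occupies $2M<r_1\le r\le r_2$. It is a test fluid, at rest in the background, with energy density $\rho\ge0$ and pressure $p\ge0$. Writing $w=\rho+p$ and $\phi=\ln N$, equilibrium requires
\begin{equation}
p'=-w\phi'\,,\quad \phi'=\frac{m}{rS}\,.
\label{e-hydro}
\end{equation}
As in~\cite{BWN,Bishop}, we work to first order in $\eta$. Thus any viscous boundary layers are assumed to be much thinner than the shell, and the flow is that of a perfect fluid.

Let $\xi^a$ be the fluid displacement, with $\xi^t=0$. In comoving coordinates the metric perturbation is $\Delta g=h+\mathcal L_\xi g$, and the strain is $\varepsilon_{ij}=\Delta g_{ij}/2$, with trace $\varepsilon$. The velocity 1-form is $-N[(1+\alpha)dt-\mathcal A_idx^i]$, where $\alpha=-\Delta g_{tt}/(2S)$ and $\mathcal A_i=\Delta g_{ti}/S$. The acceleration is therefore $\partial_i(\phi+\alpha)+\partial_t\mathcal A_i$, and the conservation equations are
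\begin{equation}
\Delta\rho=-w\varepsilon\,,\quad
w(\partial_t\mathcal A_i+\partial_i\alpha)+(\Delta\rho+\Delta p)\partial_i\phi=-\partial_i\Delta p\,.
\label{e-Euler}
\end{equation}
They are closed by the equation of state
\begin{equation}
\Delta p=-\Gamma p\,\varepsilon=-c_s^2w\,\varepsilon\,,
\label{e-eos}
\end{equation}
where $\Gamma$ is the adiabatic index and $c_s$ is the speed of sound. The shear tensor $\sigma_{ij}$ is the trace-free part of $N^{-1}\partial_t\varepsilon_{ij}$. It vanishes in the background, and so is gauge invariant.

\subsection{Even parity}

Put $\xi^r=RY$ and $\xi^A=\Xi D^AY$. From now on $\alpha$, $\varepsilon$ and $\Delta p$ denote the coefficients of $Y$, and $\Pi=\Delta p/w$. The orthonormal components of the strain are
\begin{equation}
\varepsilon_{\hat r\hat r}=(\varepsilon-T)Y\,,\quad
\varepsilon_{\hat r\hat A}=C\,D_AY\,,\quad
\varepsilon_{\hat A\hat B}=\frac T2q_{AB}Y+\Xi\left(D_AD_B+\frac L2q_{AB}\right)Y\,,
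\end{equation}
where
\begin{equation}
T=K+\frac{2R}{r}-L\Xi\,,\quad \varepsilon-T=\frac H2+R'-\phi'R\,,\quad 2NC=\frac Rr+Sr\Xi'\,.
\label{e-strain}
\end{equation}
Also $\alpha=\phi'R-H/2$, $S\mathcal A_r=i\nu(h_1+R/S)Y$ and $S\mathcal A_A=i\nu r^2\Xi D_AY$. The angular and radial parts of Eq.~\eqref{e-Euler} are thus
\begin{equation}
\alpha+\Pi=\frac{x^2\Xi}{S}\,,\quad
(\alpha+\Pi)'=\frac{\nu^2}{S}\left(h_1+\frac RS\right)+\phi'\varepsilon-\frac{\rho'}{w}\Pi\,.
\label{e-Euler2}
\end{equation}
Eliminating $\alpha+\Pi$ gives $\Xi'$, and hence
\begin{equation}
NC=\frac Rr+\frac{Sh_1}{2r}-(1-3m)\Xi+B\,,\quad
B=\frac{S^2r}{2x^2}\left(\phi'\varepsilon-\frac{\rho'}{w}\Pi\right).
\label{e-C}
\end{equation}
If the index $\Gamma_{eq}$ of the equilibrium profile is defined by $1/\Gamma_{eq}=p\rho'/(wp')$, then
\begin{equation}
B=\frac{mS}{2x^2}\left(\frac1{\Gamma_{eq}}-\frac1\Gamma\right)\frac{\Delta p}{p}\,,
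\label{e-B}
\end{equation}
so that $B=0$ for a barotropic fluid.

The equations simplify considerably when $R$ and $\Xi$ are replaced by $W$ and $\Theta$, where
\begin{equation}
R=r\left(W-\frac P2\right),\quad \Xi=\Theta+\frac\psi2\,.
\end{equation}
Using $Sh_1/r=K-\Lambda\psi/2$, the expressions for $T$ in Eq.~\eqref{e-strain} and for $C$ in Eq.~\eqref{e-C} become
\begin{equation}
T=2W-L\Theta\,,\quad NC=W-(1-3m)\Theta+B\,.
\label{e-TC}
\end{equation}
With Eq.~\eqref{e-vac1}, the other two members of Eq.~\eqref{e-strain} become
\begin{equation}
\varepsilon-T=rW'+\left(1-\frac mS\right)W-\frac{\mu L\psi}{4\Lambda}\,,\quad
2NC=W+Sr\Theta'-\frac{\mu S\psi}{2\Lambda}\,.
\end{equation}
Comparing these with Eq.~\eqref{e-TC}, we obtain
\begin{align}
SrW'&=-(3-7m)W+S\left(L\Theta+\frac{\mu L\psi}{4\Lambda}+\varepsilon\right),
\label{e-dW}\\
Sr\Theta'&=W-2(1-3m)\Theta+\frac{\mu S\psi}{2\Lambda}+2B\,.
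\label{e-dTh}
\end{align}
The angular Euler equation, with $H$ taken from Eq.~\eqref{e-vac2}, is
\begin{equation}
x^2\Theta-mW+\frac{\mu S}{2}k=S\Pi\,.
\label{e-ang}
\end{equation}
Eqs.~\eqref{e-dW} to \eqref{e-ang}, with Eqs.~\eqref{e-eos} and \eqref{e-B}, form a closed second order system.

We also need the radial Euler equation in these variables. Divide Eq.~\eqref{e-ang} by $S$ and apply $S^2r\,d/dr$, using
\begin{align}
S^2r\left(\frac{x^2\Theta}{S}\right)'&=x^2\left(W+\frac{\mu S\psi}{2\Lambda}+2B\right),\nonumber\\
S^2r\left(\frac{mW}{S}\right)'&=-m(4-7m)W+mS\left(L\Theta+\frac{\mu L\psi}{4\Lambda}+\varepsilon\right),
\end{align}
and Eq.~\eqref{e-vac2} for $k_*$. The terms in $\psi/\Lambda$ cancel, as do those in $\varepsilon$, and there remains
\begin{equation}
(x^2+4m-7m^2)W-LmS\,\Theta+\frac{\mu LS}{8}(2k-\psi)
=S^2r\left(\Pi'+\frac{\rho'}{w}\Pi\right)=\frac{S^2r}{Nw}(N\Delta p)'\,.
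\label{e-rad}
\end{equation}
The left hand sides of Eqs.~\eqref{e-ang} and \eqref{e-rad} contain no derivative of a fluid variable, and do not involve $\rho$, $p$ or $\Gamma$. This is what makes a closed formula possible.

\subsection{Odd parity}

Here $\xi^A=\Xi\,Y^{oA}$ and all scalar perturbations vanish, so Eq.~\eqref{e-Euler} reduces to $h_0+i\nu r^2\Xi=0$. The strain is $\varepsilon_{\hat A\hat B}=\Xi D_{(A}Y^o_{B)}$ and $\varepsilon_{\hat r\hat A}=CY^o_A$, with $C=N(h_r+r^2\Xi')/(2r)$. Eq.~\eqref{e-odd} then gives
\begin{equation}
\Xi=\frac{i(rX)_*}{2\nu r^2}\,,\quad C=\frac{i\mu NX}{4\nu r^2}\,,\quad T=\varepsilon=0\,.
\label{e-oddstrain}
\end{equation}

\subsection{Heating rate}

Heat is produced at the rate $2\eta\sigma_{ij}\sigma^{ij}$ per unit proper volume and proper time. A factor $N^2$ converts this to energy at infinity per unit $t$. In both parities the vector and trace-free tensor harmonics have squared norms $L$ and $\mu L/2$. After averaging over a period, a layer of proper thickness $\delta s=\delta r/N$ therefore gains energy at the rate
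\begin{equation}
\langle\dot E_S\rangle=\eta\nu^2r^2\delta s\left(\frac{\mu L}{2}|\Xi|^2+2L|C|^2+\frac32\left|T-\frac23\varepsilon\right|^2\right).
\end{equation}
Using Eq.~\eqref{e-power}, this is
\begin{equation}
\langle\dot E_S\rangle=16\pi\eta\,\delta s\,\langle\dot E_{GW}\rangle F\,,\quad
F=r^2\left(4|\Xi|^2+\frac{16}{\mu}|C|^2+\frac{12}{\mu L}\left|T-\frac23\varepsilon\right|^2\right).
\label{e-F}
\end{equation}
Hawking's rate corresponds to $F=1$, and different harmonics and parities contribute additively. Earlier papers obtain the GW damping by equating $\langle\dot E_S\rangle$ to the power lost by the wave. The same step can be taken here, but we derive only the heating.

The factor $f_E$ of~\cite{Bishop} refers to the coordinate thickness $\delta r$. It corresponds to $F/N$, or to $F/S$ if $2\eta\sigma_{ij}\sigma^{ij}$ is integrated with the measure $r^2dr\,d\Omega$ and no redshift factor. These conventions differ by at most a factor $3/2$ at $r=6M$.

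In odd parity, Eqs.~\eqref{e-oddstrain} and \eqref{e-F} already give the answer for any fluid and any thickness:
\begin{equation}
F_o=\frac{|(rX)_*|^2+\mu S|X|^2}{x^2}\,.
\label{e-Fodd}
\end{equation}

\section{Solution of the fluid equations}
\label{s-solve}

In even parity the flow depends on how the shell is supported. The Minkowski calculation has $\Delta p=0$ everywhere. The natural counterpart is a shell held up by a weightless medium at constant pressure, so that
\begin{equation}
\Delta p(r_1)=\Delta p(r_2)=0\,.
\label{e-bc}
\end{equation}
We treat this case first, and then turn to other supports.

\subsection{Thin shell}
\label{s-thin}

Let $W_0,\Theta_0$ be the solution of Eqs.~\eqref{e-ang} and \eqref{e-rad} with the right hand sides set to zero:
\begin{align}
r\Theta_0&=\frac{(x^2+4m-7m^2)\,b_1+m\,b_2}{\mathcal D}\,,\quad
rW_0=\frac{LmS\,b_1+x^2b_2}{\mathcal D}\,,\nonumber\\
b_1&=-\frac{\mu S}{2}rk\,,\quad b_2=-\frac{\mu LS}{8}(2rk-\Psi)\,,\quad
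\mathcal D=x^2(x^2+4m-7m^2)-Lm^2S\,,
\label{e-thin}
\end{align}
where $rk$ is given by Eq.~\eqref{e-k}. Define
\begin{equation}
F_e=|\Psi+2r\Theta_0|^2+\frac{16r^2}{\mu S}\left|W_0-(1-3m)\Theta_0\right|^2+\frac{12r^2}{\mu L}\left|2W_0-L\Theta_0\right|^2 .
\label{e-Fthin}
\end{equation}

\emph{Suppose that $M>0$, that $\mathcal D(r_1)\ne0$, and that $1/\Gamma$ and $1/\Gamma_{eq}$ are bounded in modulus by a constant $\gamma_0$. Then for sufficiently small $\delta r=r_2-r_1$ the fluid equations with the conditions~\eqref{e-bc} have a unique solution, and $F=F_e+O(\delta r)$ throughout the shell. The constant in the error term depends only on $M,r_1,\nu,\ell$ and $\gamma_0$.}

The hypothesis includes a constant density fluid, for which $1/\Gamma=1/\Gamma_{eq}=0$, and polytropes whose pressure vanishes at $r_2$.

To prove the statement, put $\tilde W=W-W_0$, and let $\|\tilde W\|$ be the maximum of $|\tilde W|$ over the shell. The letter $c$ denotes constants that depend only on the quantities just listed. Eq.~\eqref{e-ang} gives
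\begin{equation}
x^2(\Theta-\Theta_0)=m\tilde W+S\Pi\,,
\label{e-Thdiff}
\end{equation}
and substitution into Eq.~\eqref{e-rad} yields
\begin{equation}
(I\Delta p)'=\frac{I\,\mathcal D}{rS^2x^2}\,w\,\tilde W\,,\quad I=N\exp\left(-\frac{Lm}{3x^2}\right).
\label{e-I}
\end{equation}
Integrate inwards from $r_2$, where $\Delta p=0$. By Eq.~\eqref{e-hydro}, $p(r)\ge\int_r^{r_2}w\phi'\,dr$, and so
\begin{equation}
|\Delta p(r)|\le c\,\|\tilde W\|\int_r^{r_2}w\,dr\le c\,\|\tilde W\|\,p(r)\,.
\end{equation}
Since $w\ge p$, Eqs.~\eqref{e-eos}, \eqref{e-B} and \eqref{e-Thdiff} now show that
\begin{equation}
|\Pi|+|\varepsilon|+|B|+|\Theta-\Theta_0|\le c\,\|\tilde W\|\,.
\label{e-est}
\end{equation}
It follows from Eq.~\eqref{e-dW} that $|\tilde W'|\le c(1+\|\tilde W\|)$.

Next, the condition at $r_1$ says that the right hand side of Eq.~\eqref{e-I} has zero integral over the shell. The coefficient of $\tilde W$ there is real and of one sign, so the real and imaginary parts of $\tilde W$ each vanish somewhere. Hence
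\begin{equation}
\|\tilde W\|\le c\,\delta r\,(1+\|\tilde W\|)\,,
\end{equation}
and $\|\tilde W\|=O(\delta r)$. Eqs.~\eqref{e-TC}, \eqref{e-F} and \eqref{e-est} then give $F=F_e+O(\delta r)$.

It remains to show existence and uniqueness. For given $W(r_2)$, Eqs.~\eqref{e-dW} and \eqref{e-I} form a linear Volterra equation for $\tilde W$. By Eq.~\eqref{e-est} its iteration converges for small $\delta r$, and the solution is affine in $W(r_2)$. The condition at $r_1$ is then a single linear equation for $W(r_2)$. In the absence of a wave the estimate above reads $\|\tilde W\|\le c\,\delta r\|\tilde W\|$, so the homogeneous problem has only the zero solution, and this linear equation has exactly one solution.

As a quadratic in $x^2$, $\mathcal D$ has one positive and one negative root. The positive root is a resonance, close to which the first order treatment of viscosity fails. The negative root is the Rayleigh--Taylor instability of a fluid supported by a weightless medium. Eq.~\eqref{e-Fthin} describes the forced response of this equilibrium; a stable support is given below.

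\subsection{Constant density shell of any thickness}
\label{s-thick}

We now take the background matter of~\cite{Bishop}, $\rho=\rho_0$, and use $\rho=\rho_0$ as the equation of state. Then $\varepsilon=B=0$. Put $n=\ell+\frac12$ and
\begin{equation}
G_\pm=W+\left(\frac12\pm nN\right)\Theta\,.
\end{equation}
Since $n^2=L+\frac14$ and $SrN'=mN$, Eqs.~\eqref{e-dW} and \eqref{e-dTh} decouple:
\begin{equation}
rG_\pm'=\left(-\frac52+\frac{2m}{S}\pm\frac nN\right)G_\pm+\frac{\mu\psi}{4\Lambda}(L+1\pm2nN)\,.
\end{equation}
The isotropic radius $\hat r=r(1+N)^2/4$ satisfies $r\hat r'=\hat r/N$, and so the general solution is
\begin{equation}
G_\pm=\frac{S\,\hat r^{\pm n}}{r^{5/2}}\left[c_\pm+\frac\mu4\int_{r_1}^r\frac{r^{1/2}\,\hat r^{\mp n}(L+1\pm2nN)}{S\Lambda}\,\Psi\,dr\right].
\label{e-thick}
\end{equation}
Then $\Theta=(G_+-G_-)/(2nN)$ and $W=(G_++G_--\Theta)/2$, and $F$ follows from Eqs.~\eqref{e-TC} and \eqref{e-F}. Each face of the shell supplies one linear equation for the constants $c_\pm$. At a face with constant pressure this is Eq.~\eqref{e-ang} with $\Pi=0$.

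As a second support, let the fluid have a free upper surface and slide without friction on an inextensible spherical floor. The material of the floor has $T=\Xi=0$, and so $W=-L\psi/4$. The fluid has the same radial displacement, so this is its boundary condition at $r_1$. The configuration is stable against the perturbations considered here. Indeed, the off-diagonal coefficients in Eqs.~\eqref{e-dW} and \eqref{e-dTh} are positive, so a homogeneous solution with $W(r_1)=0$ has $W/\Theta>0$ at $r_2$. Free modes therefore have $x^2=mW/\Theta>0$. As $\delta r\to0$ the two boundary conditions apply at the same radius, and $F$ is given by Eq.~\eqref{e-Fthin} with $W_0,\Theta_0$ replaced by
\begin{equation}
rW=-\frac L4\Psi\,,\quad r\Theta=\frac{m\,rW+b_1}{x^2}\,.
\label{e-floor}
\end{equation}

\subsection{A lower bound for all supports}
\label{s-bound}

A floor that is driven hard enough can make $F$ arbitrarily large. However, no choice of support can make it vanish. For a barotropic fluid $B=0$, and eliminating $W$ from Eq.~\eqref{e-TC} gives the identity
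\begin{equation}
T-2NC+\Lambda\Xi=\frac{\Lambda\Psi}{2r}\,.
\label{e-id}
\end{equation}
Thus the Zerilli function is a linear combination of strain components, whatever the flow.

To involve only the shear, we use Eq.~\eqref{e-ang} with $\Pi=-c_s^2\varepsilon$ and $W=NC+(1-3m)\Theta$. Writing $\gamma=2/(3Sc_s^2)$, it becomes
\begin{equation}
\frac23\varepsilon=-\gamma\left[(x^2-m+3m^2)\Theta-mNC+\frac{\mu S}{2}k\right].
\end{equation}
With $\Lambda_c=\Lambda-\gamma(x^2-m+3m^2)$, Eq.~\eqref{e-id} is then
\begin{equation}
\left(T-\frac23\varepsilon\right)-(2-\gamma m)NC+\Lambda_c\Xi=\frac{\Lambda_c\Psi+\gamma\mu S\,rk}{2r}\,.
\label{e-id2}
\end{equation}
The Cauchy--Schwarz inequality, with the weights in Eq.~\eqref{e-F}, gives at every radius
\begin{equation}
F\ge\frac{|\Lambda_c\Psi+\gamma\mu S\,rk|^2}{\Lambda_c^2+\mu S(1-\gamma m/2)^2+\mu L/3}\,.
\label{e-bound}
\end{equation}

The bound is sharp. At a given radius $W$ and $\Theta$ are free initial data for the fluid equations, and they determine $C$ and $\Xi$ bijectively. Hence every shear satisfying Eq.~\eqref{e-id2} occurs for some motion of the faces, including the shear that gives equality. The bound is also strictly positive, because conservation of flux gives $\Im(\bar\Psi\,rk)=-x/\Lambda\ne0$, while $\Lambda_c$ and $\gamma$ are real and cannot both vanish.

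For a constant density fluid $\gamma=0$. Since $\Lambda\ge\mu$, $S\le1$ and $L\ge6$,
\begin{equation}
F\ge\frac{\Lambda^2|\Psi|^2}{\Lambda^2+\mu(S+L/3)}\ge\frac47|\Psi|^2\,.
\label{e-bound0}
\end{equation}

Eqs.~\eqref{e-id} and \eqref{e-bound0} extend to self-gravitating static backgrounds, such as those of~\cite{BKN}, because their derivation needs no vacuum equation. Let $g_{tt}=-e^{2\phi}$ and $g^{rr}=S=1-2m$, where $rm\ge0$ is now the enclosed mass and $rS\phi'=m+4\pi r^2p$. The expressions for $T$ and $C$ in Eq.~\eqref{e-strain} are unchanged. For a barotropic fluid, the Euler equations give $(r^2e^{-2\phi}\Xi)'=e^{-2\phi}(h_1+R/S)$. Thus $1-3m$ in Eq.~\eqref{e-C} is replaced by $S(1-r\phi')$, and both results hold with $\Lambda=\mu+6m+8\pi r^2p$, and with $\Psi$ defined by Eq.~\eqref{e-Psi} in terms of the interior metric perturbation.

\section{Results}
\label{s-results}

\subsection{Verification of the formulas}
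\label{s-verify}

For $M=0$, Eq.~\eqref{e-Fthin} reduces to
\begin{equation}
F_e=\left|\left(1-\frac{L}{2x^2}\right)\Psi-\frac1x\frac{d\Psi}{dx}\right|^2+\frac{\mu}{x^2}\left|\frac{d\Psi}{dx}\right|^2+\frac{3\mu L}{4x^4}|\Psi|^2\,.
\end{equation}
This can be evaluated from $y=|\Psi|^2$, because $|d\Psi/dx|^2=\frac12d^2y/dx^2+(1-L/x^2)y$. For $\ell=2$ we have $y=1+3x^{-2}+9x^{-4}$, and for $\ell=3$ we have $y=1+6x^{-2}+45x^{-4}+225x^{-6}$. The results are
\begin{align}
\ell=2:\quad F_e&=1+\frac2{x^2}+\frac9{x^4}+\frac{45}{x^6}+\frac{315}{x^8}\,,
\label{e-Mink}\\
\ell=3:\quad F_e&=1+\frac5{x^2}+\frac{45}{x^4}+\frac{450}{x^6}+\frac{4725}{x^8}+\frac{42525}{x^{10}}\,,
\end{align}
in agreement with the Bondi--Sachs calculations~\cite{BWN,BVB}. For $\ell=2$, $F_o$ is Eq.~\eqref{e-Mink} without its last term.

For $M\ne0$ we can compare with~\cite{Bishop} by adopting its closure in place of Eq.~\eqref{e-eos}. Take $\rho'=0$, and consider the difference of two solutions driven by the same wave. A vanishing Eulerian pressure perturbation means $\Delta p=p'R$, that is $S\Pi=-mW$. Eq.~\eqref{e-ang} then gives $\Theta=0$, and Eq.~\eqref{e-rad} gives $mSrW'=(7m^2-3m-x^2)W$. In outgoing null coordinates the covariant radial velocity has amplitude $V_1=i\nu rWN^{-3}e^{i\nu r_*}$, and so
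\begin{equation}
\frac{dV_1}{dr}=\frac{2M^2-2rM+iM\nu r^2-r^4\nu^2}{r^2MS}\,V_1\,.
\end{equation}
This is exactly the homogeneous part of the velocity equation in Sec.~IV of~\cite{Bishop}. It checks the mass terms in Eq.~\eqref{e-rad}, and confirms which closure was used there. Under a change of radial coordinate by $\zeta^r$, the Eulerian pressure perturbation changes by $\pm p'\zeta^r$. Setting it to zero is therefore a gauge dependent condition as soon as $M\ne0$.

\subsection{Effect of $M\ne0$ on the heating rate}
\label{s-effect}

The example emphasized in~\cite{Bishop,Review} is $\ell=2$, $r=6M$ and $M\nu=0.254$, which corresponds to the merger frequency of GW150914. Appendix~\ref{a-wave} evaluates our formulas at this point, with the results shown in Table~\ref{t-values}.

\begin{table}[h]
\begin{tabular}{lcccc}
\hline\hline
Case & \quad$F$\quad{} & \quad$F_{\rm Mink}$\quad{} & \quad$F/F_{\rm Mink}$\quad{} & \quad$F/(SF_{\rm Mink})$\\
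\hline
Even, thin shell at constant pressure, Eq.~\eqref{e-Fthin} & 4.48 & 17.95 & 0.250 & 0.374\\
Even, thin shell on an inextensible floor, Eq.~\eqref{e-floor} & 28.2 & 17.95 & 1.57 & 2.36\\
Even, minimum for constant density, Eq.~\eqref{e-bound0} & 1.82 & 17.95 & 0.102 & 0.152\\
Odd, any fluid, Eq.~\eqref{e-Fodd} & 3.65 & 7.12 & 0.513 & 0.769\\
\hline\hline
\end{tabular}
\caption{Heating factors for $\ell=2$, $r=6M$ and $M\nu=0.254$. Here $F_{\rm Mink}$ is the value for freely moving matter at the same $r$ and $\nu$ with $M=0$. Before rounding, the relative error of each entry is less than $0.9\%$.}
\label{t-values}
\end{table}

For the support that continues the Minkowski model, the Schwarzschild background reduces the heating by a factor of 4. It is still a reduction in the convention that gives the largest ratio, shown in the last column. The odd parity heating, which does not depend on the support, is also reduced. An inextensible floor forces the fluid away from free fall and gives more heating, but much less than the factor 9 reported in~\cite{Bishop}. That factor is therefore not a property of the Schwarzschild background itself. We have not repeated the numerical integration of~\cite{Bishop}, and do not claim that its closure accounts for the whole difference.

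The short wavelength limit can be found for all $\ell$. At fixed $r$ and $M$, the WKB expansion gives $|\Psi|^2=1+V_e/(2\nu^2)+O(\nu^{-4})$ and $\Psi_*/\Psi=-i\nu/|\Psi|^2+O(\nu^{-2})$, and similarly for $X$. Eq.~\eqref{e-thin} becomes
\begin{equation}
\frac{r\Theta_0}{\Psi}=\frac{i\mu S}{2\Lambda x}-\frac{\mu S}{2\Lambda x^2}\left(\frac L2-\frac{6mS}{\Lambda}\right)+O(x^{-3})\,,\quad
\frac{rW_0}{\Psi}=\frac{i\mu LS}{4\Lambda x}+O(x^{-2})\,.
\end{equation}
The coefficients of $x^{-2}$ in $F_e$ and $F_o$ are then, respectively,
\begin{equation}
\frac{r^2V_e}{2}-\frac{\mu LS}{\Lambda}+\frac{\mu(\mu+12m)S^2}{\Lambda^2}+\mu S\quad\mbox{and}\quad
-\frac{r^2V_o}{2}+S^2+\mu S\,.
\end{equation}
By Eq.~\eqref{e-V} these are equal, and in both parities
\begin{equation}
F=1+\frac{S(\mu+2m)}{2x^2}+O(x^{-3})\,.
\label{e-short}
\end{equation}
Thus Hawking's rate is recovered per unit proper thickness. Since $S(\mu+2m)<\mu$, the first correction is smaller than on Minkowski for every $\ell$ and every $r>2M$.

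For long wavelengths we use the standard Volterra estimate for the outgoing solution~\cite{Newton}. The relative difference between $\Psi$ and the flat solution with argument $\nu r_*$, and likewise between their derivatives, is bounded uniformly in $\nu$ by $\exp\left(c\int_{r_*}^\infty r_*|V_e-L/r_*^2|\,dr_*\right)-1$. This is finite, and is $O(m|\ln m|)$ for small $m$. As $\nu\to0$ at fixed $r$ and $M$, both $\Psi$ and $k$ are therefore $O(\nu^{-\ell})$, while $\mathcal D\to-Lm^2S\ne0$. Hence $F_e=O(\nu^{-2\ell})$, whereas the Minkowski value grows as $\nu^{-2\ell-4}$. The ratio of the two tends to zero at least as fast as $\nu^4$.

The transition can be followed explicitly in the weak field. Let $m\to0$ at fixed $\omega^2=x^2/m=\nu^2r^3/M$, so that $\omega$ is the wave frequency in units of the orbital frequency at the shell. For $\ell=2$ we have $|\Psi|^2\simeq9/x^4$, $b_1\simeq-\Psi/2$ and $b_2\simeq3\Psi/2$. With $d=\omega^4+4\omega^2-6$, it follows that $mr\Theta_0\simeq-(\omega^2+1)\Psi/(2d)$ and $mrW_0\simeq3(\omega^2-2)\Psi/(2d)$, and so
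\begin{equation}
\frac{F_e}{F_{\rm Mink}}\to\frac{\omega^4\,(70\omega^4-112\omega^2+61)}{70\,(\omega^4+4\omega^2-6)^2}\,.
\label{e-weak}
\end{equation}
The ratio behaves as $1-48/(5\omega^2)$ for large $\omega$, has a resonance at $\omega^2=\sqrt{10}-2$, and vanishes as $\omega^4$ for small $\omega$. Thus $r\gg M$ is not enough for the Minkowski formula to apply to this shell: one also needs $\nu^2r^3\gg M$.

\section{Conclusion}
\label{s-conclusion}

The heating of a viscous shell by GWs on a Schwarzschild background has been obtained analytically for all multipoles and both parities. In suitable variables the Euler equations are algebraic except for the pressure terms, and those terms are negligible in a thin shell with constant pressure on its faces. This gives a formula that holds for a wide class of equations of state and contains the Minkowski results as a limit. At the parameters for which a ninefold enhancement had been reported, it gives a reduction. A large enhancement does occur near the resonance $\mathcal D=0$, which at $r=6M$ and $\ell=2$ lies at $\lambda\approx91M$.

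The even parity heating depends on the support, so an astrophysical estimate has to specify one. For a barotropic fluid, Eq.~\eqref{e-bound} gives the least heating that any support allows. The calculation is limited to static matter and to first order in the viscosity and, except for the extension at the end of Sec.~\ref{s-bound}, it neglects the self-gravity of the shell. Within these limits, the results suggest that the enhancements used in~\cite{BKN,Review} should be re-examined with a material equation of state.

\appendix

\section{Einstein equations}
\label{a-Ee}

The even parity vacuum equations used here are the $tr$ and $tA$ components and the algebraic identity~\cite{RW,Zerilli}:
\begin{align}
rK'+\frac{1-3m}{S}K-H&=\frac{L}{2r}h_1\,,
\label{E-1}\\
(Sh_1)'&=H+K\,,
\label{E-2}\\
\Lambda SH&=\left[\mu S+2m(1-3m)-2x^2\right]K+(2x^2-Lm)\frac{Sh_1}{r}\,.
\label{E-3}
\end{align}
Substitute $Sh_1/r=K-\Lambda\psi/2$. Eq.~\eqref{E-1} becomes the first member of Eq.~\eqref{e-vac1}. Eq.~\eqref{E-2} becomes $(\Lambda\Psi)'=-2(H-rK')$, which gives the second member since $r\Lambda'=-6m$. Eq.~\eqref{E-3} becomes the first member of Eq.~\eqref{e-vac2}, and eliminating $H$ gives the second.

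\section{Evaluation of the outgoing wave}
\label{a-wave}

We first bound the error of an approximate solution. Let $X_0$ and its derivative have the same limiting form at infinity as $X$ and its derivative, and let $\varrho=X_{0**}+(\nu^2-V_o)X_0$. Define $a$ and $b$ by $X_0=aX+b\bar X$ and $X_{0*}=aX_*+b\bar X_*$. The Wronskian of $X$ and $\bar X$ has modulus $2\nu$, so $|a_*|=|b_*|=|X||\varrho|/(2\nu)$. Since $a\to1$ and $b\to0$ at infinity,
\begin{equation}
|a-1|+|b|\le\kappa\equiv\frac1\nu\int_{r_*}^\infty|X||\varrho|\,dr_*\,.
\end{equation}
Let $l$ be any real linear combination of $X$ and $X_*$, and let $l_0$ be the same combination formed from $X_0$. Then $l_0=al+b\bar l$, so that $|l_0-l|\le\kappa|l|$. In particular $(1-\kappa)|X|\le|X_0|$. Multiplying this by $|\varrho|/\nu$ and integrating gives
\begin{equation}
\kappa-\frac{\kappa^2}{2}\le\kappa_0\equiv\frac1\nu\int_{r_*}^\infty|X_0||\varrho|\,dr_*\,.
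\end{equation}
If $\kappa_0<1/2$, continuity from infinity implies $\kappa\le1-\sqrt{1-2\kappa_0}$.

The Zerilli function follows from Chandrasekhar's transformation~\cite{Chandra}. With $Q=\mu L-12iM\nu$, the transformation and Eq.~\eqref{e-k} give
\begin{equation}
Q\Psi=\left(\mu L+\frac{72m^2S}{\Lambda}\right)X+12MX_*\,,\quad
Q\,rk=\frac1{12m}\left(LQ\Psi-\frac{|Q|^2}{\Lambda}X\right).
\label{e-Chandra}
\end{equation}
Each $F$ in Table~\ref{t-values} is thus a sum of squared moduli of real linear combinations of $X$ and $X_*$. The value $F_0$ obtained from $X_0$ therefore satisfies
\begin{equation}
(1+\kappa)^{-2}F_0\le F\le(1-\kappa)^{-2}F_0\,.
\label{e-err}
\end{equation}

Now set $M=1$, $\ell=2$, $\nu=0.254$ and $z=6/r$. We take $X_0=e^{-i\nu r_*}u(z)$, where
\begin{equation}
u=1-(0.001+1.969i)z-(1.286-0.165i)z^2+(0.010+0.015i)z^3-(0.065-0.128i)z^4\,.
\end{equation}
The coefficients $u_j$ are chosen as in Lanczos' $\tau$ method~\cite{Lanczos}, but only the size of the residual matters. We have $|\varrho|\,dr_*=|\mathcal R|\,|dz|/6$, where
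\begin{equation}
\mathcal R=\frac{d}{dz}\left[z^2\left(1-\frac z3\right)\frac{du}{dz}\right]+12i\nu\frac{du}{dz}-(6-z)u\,.
\end{equation}
The coefficient of $z^j$ in $\mathcal R$ is
\begin{equation}
\mathcal R_j=(j^2+j-6)u_j-\tfrac13(j^2-4)u_{j-1}+12i\nu(j+1)u_{j+1}\,.
\end{equation}
Table~\ref{t-res} lists these coefficients, together with those of the expansion $\mathcal R=\sum_j\beta_jP_j(2z-1)$ in Legendre polynomials.

\begin{table}[h]
\begin{tabular}{crr}
\hline\hline
$j$ & $\mathcal R_j$\qquad\qquad{} & $10^3\beta_j$\quad{}\\
\hline
0 & \quad$0.001512-0.003048i$ & \quad$1.39-1.60i$\\
1 & \quad$-0.001840+0.036544i$ & \quad$2.24-3.07i$\\
2 & \quad$-0.137160+0.091440i$ & \quad$1.82-0.94i$\\
3 & \quad$0.642757-0.977480i$ & \quad$0.33-0.12i$\\
4 & \quad$-0.950000+1.732000i$ & \quad$2.68-7.26i$\\
5 & \quad$0.455000-0.896000i$ & \quad$1.81-3.56i$\\
\hline\hline
\end{tabular}
\caption{Coefficients of the residual $\mathcal R$.}
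\label{t-res}
\end{table}

It follows that $\int_0^1|\mathcal R|^2dz=\sum_j|\beta_j|^2/(2j+1)<0.0043^2$. Also $|\Re u|\le1$ and $|\Im u|\le1.97z$ on $[0,1]$, so $\int_0^1|u|^2dz<1.52^2$. By the Cauchy--Schwarz inequality, $\kappa_0<1.52\times0.0043/(6\nu)<0.0043$ at $r=6$. Hence $\kappa<0.0044$, and the relative error in Eq.~\eqref{e-err} is below $0.9\%$.

At $r=6$ we have $S=2/3$, $\Lambda=5$, $x^2=2.3226$ and $\mathcal D=6.3800$. Omitting the phase $e^{-i\nu r_*}$,
\begin{equation}
X_0=-0.342-1.661i\,,\quad rX_{0*}=-0.6627+1.2425i\,,
\end{equation}
and Eq.~\eqref{e-Fodd} gives $(0.812+7.669)/2.3226=3.65$. Omitting also the phase of $Q$, Eq.~\eqref{e-Chandra} gives the approximations
\begin{equation}
\Psi=-0.3978-1.5634i\,,\quad rk=-0.3661-0.6716i\,.
\end{equation}
The first bound in Eq.~\eqref{e-bound0} is then $(75/107)\times2.602=1.82$. Eq.~\eqref{e-thin} gives
\begin{equation}
r\Theta_0=0.2313+0.3808i\,,\quad rW_0=0.2944-0.0667i\,,
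\end{equation}
and the three terms of Eq.~\eqref{e-Fthin} are $0.647+0.588+3.243=4.48$. Finally, Eq.~\eqref{e-floor} gives $rW=0.5967+2.3450i$ and $r\Theta=0.2530+0.5539i$, for which the three terms are $0.22+26.99+0.99=28.2$.

\end{document}
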